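\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ga}{\Gamma}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\ad}{ad}
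\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Quotient Metrics on Partial Resolutions]{Asymptotics and Ricci
Curvature of Quotient Metrics on Partial Resolutions of Orbifold
Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ga\subset\U(n)$ be finite. When $\ga$ acts freely outside the
origin, Sardo Infirri obtained partial resolutions of $\C^n/\ga$ as
K\"ahler quotients, depending on a parameter $\zeta$, and showed that
their metrics are ALE of order~$4$.

The freeness hypothesis is removed here. For every $\ga$ and every
$\zeta$, the metric on the main component is asymptotic to the metric
attached to any subgroup $H$, with error $O(|\zeta|^2d^{-4})$, where
$d$ is the distance to the fixed points of the elements outside $H$.
The estimate is uniform in $\zeta$ and up to the singularities, and
the exponent is optimal whenever the error is not identically zero.

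The Ricci-flat members of the family are also determined when
$\ga\subset\SU(n)$ or $\zeta$ is generic. Up to a flat factor, they
are hyper-K\"ahler and come from symplectic reflection groups.
\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the family of K\"ahler metrics which the
quotient construction of Kronheimer and Sardo Infirri attaches to an
orbifold singularity $\C^n/\ga$. The singularity is not assumed to be
isolated.

\subsection{Background}

For $\ga\subset\SU(2)$, Kronheimer~\cite{Kro} constructed
hyper-K\"ahler ALE metrics on moduli spaces of equivariant matrices.
Sardo Infirri~\cite{SI} defined such spaces $X_\zeta$ for all finite
$\ga\subset\U(n)$. His main theorem assumes that $\ga$ acts freely
outside the origin. It says that $X_0\cong\C^n/\ga$, that
$X_\zeta\to X_0$ is an isomorphism away from the origin, and that the
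quotient metric is Euclidean up to $O(r^{-4})$. He suggests that the
method should extend to other actions.

The algebraic side has since been studied extensively. For
$\ga\subset\SU(3)$ and generic $\zeta$, the space $X_\zeta$ is a
crepant resolution~\cite{BKR,CI}. In general it can be reducible, both
for $\zeta=0$ \cite[Thm.~4.4]{SI} and for generic $\zeta$ \cite{CMT}.
To obtain a birational model one has to take the \emph{main component}
$Y_\zeta$, the closure of the set of free orbits. For isolated
singularities, $Y_\zeta$ and $X_\zeta$ agree away from the fibre over
the origin.

Less is known about the metric. Degeratu and Walpuski~\cite{DW} use
the ALE estimate for isolated singularities in dimension three, and
point to Joyce's quasi-ALE (QALE) geometry~\cite{Joy} as the setting
for the remaining cases. The closest results for non-isolated
singularities concern hyper-K\"ahler quotients with generic
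parameters. Carron~\cite{Car} proved that Nakajima's metric on the
Hilbert scheme of points of $\C^2$ is QALE, and Dimakis and
Rochon~\cite{DR} proved that Nakajima quiver varieties are
quasi-asymptotically conical.

The metric is known not to be Ricci-flat in some examples. For
$\C^3/\Z_3$ this is in \cite[\S7.1]{SI}. Douglas and Greene~\cite{DG}
computed that metric explicitly and tested $\Z_5$ and $\Z_7$
numerically; see also~\cite{BBFM}.

\subsection{Main Results}

The parameter is a central element $\zeta=\sum\zeta_\gamma\gamma$ of
the group algebra. For a subgroup $H$, put
$\zeta_H=\sum_{\gamma\in H}\zeta_\gamma\gamma$. Let
$(Y^H_\zeta,\bg^H_\zeta)$ be the main component and quotient metric
attached to $(H,\zeta_H)$, the superscript being omitted when $H=\ga$.
For $H\ne\ga$ put
$$d_H(x)=\min_{\gamma\notin H}|x-\gamma x|.$$
This function is $H$-invariant, and is pulled back to $Y_\zeta^H$.

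\begin{thmA}[cf.\ Props.~\ref{prop:main}, \ref{prop:local} and
Thms.~\ref{thm:C0}, \ref{thm:Cl}, \ref{thm:sharp} in the text]
Let $\ga\subset\U(n)$ be any finite group, $\zeta$ any parameter and
$H$ a proper subgroup.
\begin{enumerate}
\item $Y_0\cong\C^n/\ga$, and $Y_\zeta\to Y_0$ is a projective
birational morphism which is an isomorphism over the free orbits.
There is a natural local isomorphism $\psi_H$ from
$\{d_H>0\}\subset Y^H_\zeta$ to $Y_\zeta$. The space $Y^H_\zeta$
splits off the fixed space of $H$ as a flat factor.
\item There is a constant $C$, independent of $\zeta$, such that
$$|\psi_H^*\bg_\zeta-\bg^H_\zeta|_{\bg^H_\zeta}\le C|\zeta|^2d_H^{-4}$$
at all stable points where $d_H^2>C|\zeta|$.
\item Suppose that $\zeta$ is generic, $Y_\zeta$ is smooth and $H$ is
the stabiliser of a point of $\C^n$. Then for all $l\ge0$, wherever
$d_H$ is large,
$$|\nabla^l(\psi_H^*\bg_\zeta-\bg^H_\zeta)|_{\bg^H_\zeta}
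=O\big(d_H^{-4}(1+d_{\{1\}})^{-l}\big).$$
\item If $\zeta=\zeta_H$, the two metrics agree. Otherwise the
exponent $4$ in {\rm(2)} cannot be increased. If $\zeta\ne0$, the
curvature of $\bg_\zeta$ has exact order $r^{-6}$ along every ray of
free points.
\end{enumerate}
\end{thmA}

For a free action and $H=\{1\}$, part (2) is the ALE estimate
of~\cite{SI}; the derivatives in that case are bounded
in~\eqref{eq:Psi}. Part (3) applies to every finite subgroup of
$\SU(3)$. It implies the QALE condition of \cite[\S2]{Joy} with
Joyce's exponents $2-2\operatorname{codim}$ replaced by $-2$. Part (4)
shows that no choice of coordinates improves the ALE order. In
particular the order $6$ stated for $n=3$ in~\cite{Deg} has to be
replaced by $4$, the order used in~\cite{DW}.

To state the second result, put
$$S=\{\gamma:\zeta_\gamma\ne0\},\qquad N_\gamma=(1-\gamma)\C^n,\qquad
N_S=\sum_{\gamma\in S}N_\gamma.$$
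A \emph{quaternionic structure} is an anti-unitary map $J$ with
$J^2=-1$.

\begin{thmB}[cf.\ Section~\ref{sec:ricci}]
If $\bg_\zeta$ is Ricci-flat, then $\dim N_\gamma=2$ for all
$\gamma\in S$. Thus it is never Ricci-flat when $n\ge3$, $\zeta\ne0$
and $\ga$ acts freely outside the origin.

If $\ga\subset\SU(n)$, or if $\zeta$ is generic, the following are
equivalent, the metric being considered over the free orbits.
\begin{enumerate}
\item[(a)] $\bg_\zeta$ is Ricci-flat.
\item[(b)] $\dim N_\gamma=2$ for all $\gamma\in S$, and $N_S$ has a
quaternionic structure commuting with $S$.
\item[(c)] $\bg_\zeta$ is locally the product of a flat metric and a
hyper-K\"ahler metric.
\end{enumerate}
\end{thmB}

For $\ga\subset\SU(3)$, then, the metric is Ricci-flat exactly when
the elements of $S$ have a common non-zero fixed vector.

The contribution here is (a)$\Rightarrow$(b). No novelty is claimed
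for (b)$\Rightarrow$(c), whose short proof is included for
completeness. It is a matrix version of Verbitsky's argument for
hyperholomorphic bundles~\cite{Ver}; for the related rotation of
modules over symplectic reflection algebras, see~\cite{NAH}. The
dichotomy agrees with Joyce's expectation \cite[\S3.1]{Joy} that QALE
metrics with holonomy $\SU(m)$, $m\ge3$, are not algebraic.

\subsection{Related Questions}

Two points are left open. When $\zeta$ is not generic and
$\ga\not\subset\SU(n)$, condition (b) is no longer necessary
(Section~\ref{sec:example}), and the full list of Ricci-flat metrics
is not determined here. Also, without the hypotheses of Theorem~A(3),
the derivatives for general $H$ are estimated only in the ambient
space of matrices (Proposition~\ref{prop:der}).

\subsection{Methods}

As in~\cite{Car}, one starts from a block-diagonal approximate
solution of the moment map equation. Eliminating the off-diagonal
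gauge transformations leaves a small perturbation of the K\"ahler
potential for $H$. The linearised equation for the remaining gauge
transformations has no uniformly bounded inverse near the
singularities. Lemma~\ref{lem:form} shows that the solution is bounded
all the same, because the perturbation is invariant.

Theorem B rests on the fact that the Taylor coefficients of the
potential in $\zeta$ are rational functions. The Monge-Amp\`ere
equation restricts their complex poles at orders $2$, $4$ and $6$.
The last step is modelled on the triple interaction of conormal
waves~\cite{MR}.

\subsection{Outline}

Sections~\ref{sec:setup} and~\ref{sec:local} contain the construction
and its local structure; this material is essentially standard.
Section~\ref{sec:uniform} proves three uniform estimates, which are
applied to the metrics in Section~\ref{sec:qale}.
Section~\ref{sec:exp} computes the leading term at infinity, and
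Section~\ref{sec:ricci} proves Theorem~B.

\section{Construction of $Y_\zeta$}\label{sec:setup}

The letters $c$ and $C$ denote small and large positive constants.
Unless otherwise stated, they depend only on $\ga\subset\U(n)$.

\subsection{The Moduli Spaces}

Let $Q=\C^n$ and let $R$ be the regular representation, with
orthonormal basis $e_\gamma$. Put $\tau=|\ga|^{-1}\tr$ and
$\ip ab=\tau(ab^*)$ on $\End R$. This differs from the inner product
of~\cite{SI} by a constant factor. Let
$$M^\ga=(Q\otimes\End R)^\ga,\qquad \fg^\ga=(\End R)^\ga.$$
Write $G^\ga$, $K^\ga$ and $\fp^\ga$ for the invertible, unitary and
Hermitian elements of $\fg^\ga$. The group and its Lie algebra act on
$M^\ga$ by $g\cdot\alpha=g\alpha g^{-1}$ and
$\xi\cdot\alpha=[\xi,\alpha]$. Let $\cN^\ga\subset M^\ga$ be the set
of commuting $n$-tuples, and put
$\mu(\alpha)=\sum_k[\alpha_k^*,\alpha_k]$.

A \emph{parameter} is a central element $\zeta\in\C[\ga]$ with
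$\zeta_{\gamma^{-1}}=\bar\zeta_\gamma$ and $\zeta_1=0$. One defines
$$X_\zeta=(\cN^\ga\cap\mu^{-1}(\zeta))/K^\ga.$$
A point $\alpha\in M^\ga$ is \emph{semi-stable} (resp.\ \emph{stable})
if $\tr(\zeta|_W)\le0$ (resp.\ $<0$) for every non-zero proper
subrepresentation $W\subset R$ preserved by $\alpha$. The parameter is
\emph{generic} if $\tr(\zeta|_W)\neq0$ for all non-zero proper
subrepresentations $W$.

By King's theorem~\cite{King}, $X_\zeta$ is the GIT quotient of the
semi-stable part of $\cN^\ga$. Moreover, $\alpha$ is stable if and
only if its $G^\ga$-orbit meets $\mu^{-1}(\zeta)$ and its stabiliser
consists of scalars. (For real parameters see also~\cite{HW}. Each one
defines the same stability conditions as some rational parameter.)

\subsection{The Main Component}

For $x\in Q$, let $\alpha(x)\in\cN^\ga$ be diagonal, with joint
eigenvalue $\gamma x$ on $e_\gamma$. Let $\cV^\ga$ be the closure of
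$G^\ga\cdot\alpha(Q)$, with its reduced structure. Define
$Y_\zeta\subset X_\zeta$ to be the quotient of its semi-stable part.
Write $Q^\circ$ for the set of points with trivial stabiliser.

\begin{prop}\label{prop:main}
One has $Y_0\cong Q/\ga$. The morphism $Y_\zeta\to Y_0$ is projective
and birational, and is an isomorphism over $Q^\circ/\ga$.
\end{prop}
\begin{proof}
Since $\alpha(\gamma x)$ is conjugate to $\alpha(x)$, restriction maps
$\C[\cV^\ga]^{G^\ga}$ to $\C[Q]^\ga$. This map is injective by
density. It is surjective because $\tau(f(\alpha))$ restricts to $f$
for each invariant $f$. Hence $Y_0\cong Q/\ga$, and $Y_\zeta$ is
projective over it, as for any GIT quotient of an affine variety.

A point of $\cV^\ga$ over $x\in Q^\circ$ has the $|\ga|$ distinct
joint eigenvalues $\gamma x$, so it is conjugate to $\alpha(x)$. It
preserves no non-zero proper subrepresentation, so it is stable. Thus
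$x\mapsto[\alpha(x)]$ gives the inverse over $Q^\circ/\ga$. Finally,
$Y_\zeta$ is irreducible because $\cV^\ga$ is.
\end{proof}

\subsection{K\"ahler Potentials}

Write $L_\Phi(a)=\partial_t\partial_{\bar t}\Phi(\alpha+ta)|_{t=0}$
for the Levi form of a function $\Phi$ at $\alpha$. The function
$\chi(g)=\tau(\zeta\log g^*g)$ is a pluriharmonic homomorphism
$G^\ga\to\R$. If $\Phi$ is $K^\ga$-invariant and $\eta\in\fp^\ga$, put
$m_\eta(\alpha)=d\Phi(\eta\cdot\alpha)$. Differentiating the identity
$d\Phi(i\eta\cdot\alpha)=0$ gives
\begin{equation}\label{eq:dm}
dm_\eta(a)=4\re L_\Phi(a,\eta\cdot\alpha).
\end{equation}
The following description of a K\"ahler quotient is well
known~\cite{HKLR}.

\begin{lemma}\label{lem:red}
Let $\Phi$ be $K^\ga$-invariant and strictly plurisubharmonic near a
point $\alpha$ with scalar stabiliser. Suppose that
$g\mapsto\Phi(g\cdot\alpha)+\chi(g)$ is critical at $g=1$. Then the
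critical point persists for points near $\alpha$, and the critical
value $\Phi'$ satisfies, at $\alpha$,
$$L_{\Phi'}(a)=\min_{\xi\in\fg^\ga}L_\Phi(a+\xi\cdot\alpha).$$
\end{lemma}
\begin{proof}
By~\eqref{eq:dm}, the critical point is non-degenerate modulo $K^\ga$
and scalars. Since $\Phi'(g\cdot\alpha')=\Phi'(\alpha')-\chi(g)$, the
orbit directions lie in the kernel of $L_{\Phi'}$. The difference
$\Phi-\Phi'$ vanishes to second order along the manifold of points for
which $g=1$ is critical. By~\eqref{eq:dm}, the tangent space of this
manifold contains the $L_\Phi$-orthogonal complement of
$\fg^\ga\cdot\alpha$.
\end{proof}

On the stable part of $M^\ga$, define
$$\cF(\alpha,g)=|g\cdot\alpha|^2+\chi(g),\qquad
\varphi^\ga(\alpha)=\min_g\cF(\alpha,g).$$
The critical points in $g$ are the solutions of
$\mu(g\cdot\alpha)=\zeta$, and they are minima by geodesic convexity.
The form $L_{\varphi^\ga}$ is $G^\ga$-invariant and descends to the
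quotient metric. Its restriction $\bg_\zeta$ is defined on the Zariski
tangent space at every stable point of $Y_\zeta$.

\section{Subgroups and Local Products}\label{sec:local}

Let $H$ be a proper subgroup, with regular representation $R_H$, and
decompose $R=\bigoplus_{\gamma H}\gamma R_H$. Induction identifies
$M^H$ and $\fg^H$ isometrically with the block-diagonal parts of
$M^\ga$ and $\fg^\ga$. This identification is made from now on. It
takes $\alpha(x)$ to $\alpha(x)$, so $\cV^H\subset\cV^\ga$. The
block-diagonal part of $\zeta$ is $\zeta_H$.

\begin{prop}\label{prop:local}
Induction defines a local biholomorphism $\psi_H$ from
$\{d_H>0\}\subset Y^H_\zeta$ to $Y_\zeta$. It covers $Q/H\to Q/\ga$,
is bijective on fibres, and matches the stable points. Furthermore,
$Y^H_\zeta$ is the isometric product of $Q^H$ and the main component
for the action of $H$ on $(Q^H)^\perp$.
\end{prop}
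\begin{proof}
A point with $d_H>0$ has an $H$-invariant neighbourhood $U\subset Q$
such that $\gamma U\cap U=\emptyset$ for $\gamma\notin H$. Induction
is an equivalence from finite-dimensional $H$-equivariant
$\C[Q]$-modules supported in $U$ to $\ga$-equivariant ones supported
in $\ga U$. Its inverse takes $\alpha$ to the sum $E_\alpha$ of the
generalised eigenspaces with eigenvalues in $U$. The trace of $\zeta$
on the representation induced from $W$ is $[\ga:H]\tr(\zeta_H|_W)$.
Hence the equivalence preserves stability and semi-stability.

The spectral projection onto $E_\alpha$ is holomorphic in
$\alpha\in\cV^\ga$. For a dense set of $\alpha$, the module $E_\alpha$
is isomorphic to $(R_H,\alpha(x))$ for some $x$. Local equivariant
trivialisations of the bundle $E_\alpha$ therefore give holomorphic
maps to $\cV^H$, well defined up to $G^H$. These descend to the GIT
quotients and invert $\psi_H$ over $U/H$.

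On $\cV^H$ the components of $\alpha$ along $Q^H$ are scalar matrices,
again by density. They do not contribute to $\mu$, and this gives the
splitting.
\end{proof}

\section{Uniform Estimates for Group Actions}\label{sec:uniform}

\subsection{Partial Minimisation}

No upper bound on $|\alpha|$ is assumed in the next lemma. This
matters because the distances $|x-\gamma x|$ can have very different
sizes.

\begin{lemma}\label{lem:ift}
Let $\fs\subset\fp^\ga$ be a real subspace, let $\alpha\in M^\ga$, and
suppose that $|s\cdot\alpha|\ge r|s|$ on $\fs$, with $r>0$. Let
$\lambda$ be the orthogonal projection of $r^{-2}(\zeta-\mu(\alpha))$
to $\fs$. If $|\lambda|,|b|\le c$, the function
$s\mapsto\cF(\alpha+rb,e^{s/2})$ has a unique minimum point on $\fs$.
This point satisfies $|s|\le C(|b|+|\lambda|)$, and the minimum is
$$|\alpha+rb|^2+r^2p(b,\lambda),$$
where $p$ extends holomorphically, with $|p|\le C$, to the ball
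$|b|,|\lambda|<2c$ in the complexification of the real variables.
\end{lemma}
\begin{proof}
Let $T$ be the positive automorphism of $\fs$ for which
$Uw=r^{-1}(Tw)\cdot\alpha$ is an isometric embedding. Then
$\|T\|\le1$. Put $s=Tw$, $v=Uw+(Tw)\cdot b$ and
$e_2(z)=(e^z-1-z)/z^2$. The function to be minimised is
$|\alpha+rb|^2+r^2f$, where
\begin{equation}\label{eq:f}
f=\ip\lambda{Tw}+2\re\ip{Uw}b+\ip{(Tw)\cdot b}b+\ip{e_2(\ad Tw)v}v.
\end{equation}
This is an entire function of the real variables $(w,b,\lambda,T,U)$,
and $(T,U)$ lies in a compact set. At $b=\lambda=0$ it equals
$\frac12|w|^2+O(|w|^3)$. The holomorphic implicit function theorem
gives a critical point $w=O(|b|+|\lambda|)$ and its critical value
$p$, with uniform bounds.

For $c$ small, $f$ is strictly convex on a fixed ball in $w$ and
positive on its boundary. It vanishes at $w=0$. It is convex on lines
through $0$, since $|e^{ts/2}\cdot(\alpha+rb)|^2$ is a positive
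combination of exponentials in $t$. So $f$ is positive outside the
ball, and the critical point is the global minimum.
\end{proof}

\subsection{Invariant One-forms}

In this subsection a compact Lie group $K$ acts orthogonally on a
Euclidean space $V$, and its Lie algebra $\fk$ has an invariant inner
product. Constants depend only on these data.

\begin{lemma}\label{lem:near}
Suppose that $|\eta v|\le r|\eta|$ for all $\eta$ in a $k$-dimensional
subspace of $\fk$. Then there is a point $v'$ with $|v-v'|\le Cr$
whose stabiliser $\fk_{v'}$ has dimension at least $k$.
\end{lemma}
\begin{proof}
Use induction on $\dim K$. One may assume that $K$ is connected, that
$V^K=0$ and, by scaling, that $|v|=1$. By compactness and the slice
theorem, it is enough to treat $v=v_0+u$, where $v_0$ is a fixed unit
vector and $u\in N=(\fk v_0)^\perp$ is small. One may also assume that
$r$ is small, since otherwise $v'=0$ will do.

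The stabiliser $\fl$ of $v_0$ is smaller than $\fk$ and preserves $N$.
Write $\eta=\eta'+\eta''$ with $\eta'\in\fl$ and $\eta''\perp\fl$.
Projecting $\eta v=\eta'u+\eta''v$ to $\fk v_0$ gives
$|\eta''|\le C|\eta v|$. On the given subspace it follows that
$|\eta'|\ge|\eta|/2$ and $|\eta'u|\le Cr|\eta'|$. By induction there
is $u'\in N$ with $|u-u'|\le Cr$ and $\dim\fl_{u'}\ge k$. Take
$v'=v_0+u'$.
\end{proof}

For a torus, the next lemma is akin to Stewart's bound for weighted
least squares~\cite{Ste}.

\begin{lemma}\label{lem:form}
Suppose that $\fk_v=0$. Let $B$ be an invariant Riemannian metric and
$\theta$ an invariant one-form on the unit neighbourhood of $Kv$.
Assume that, in Euclidean terms, $\frac12\le B\le2$ and
$|\partial B|,|\theta|,|\partial\theta|\le1$. Then the element
$\xi\in\fk$ defined by
$$B_v(\xi v,\eta v)=\theta_v(\eta v)\quad\text{for all }\eta\in\fk$$
satisfies $|\xi|\le C$.
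\end{lemma}
\begin{proof}
Choose an orthonormal basis $e_i$ of $\fk$ with
$B_v(e_iv,e_jv)=\sigma_i^2\delta_{ij}$ and
$\sigma_1\ge\sigma_2\ge\dots>0$. Put $\theta_i=\theta_v(e_iv)$. Then
$\xi_i=\theta_i/\sigma_i^2$ and $|\theta_i|\le2\sigma_i$. It suffices
to prove, by induction on $j$, that
\begin{equation}\label{eq:ind}
|\theta_k|\le C\sigma_j^2\qquad\text{for all }k\ge j.
\end{equation}
Put $r=\sigma_j$ and fix a large constant $A$. If $r\ge1/A$, the claim
is immediate. If $j>1$ and $\sigma_{j-1}\le Ar$, it follows from the
previous step. So assume that $r<1/A$, and that $\sigma_i>Ar$ for
$i<j$.

Lemma~\ref{lem:near} gives $v'$ with $|v-v'|\le Cr$ and
$\dim\fk_{v'}\ge\dim\fk-j+1$. Move $v'$ in its orbit so as to minimise
the $B_v$-length of $u=v-v'$. Then $|u|\le Cr<1$ and
$B_v(u,\fk v')=0$.

Let $\eta\in\fk_{v'}$, so that $\eta v=\eta u$. Invariance at $v'$
gives
$$\theta_{v'}(\eta u)=0,\qquad
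B_{v'}(\eta u,e_iv')=-B_{v'}(u,[\eta,e_i]v').$$
Replacing $\theta_{v'}$ and $B_{v'}$ by $\theta_v$ and $B_v$ changes
these tensors by $O(r)$, and makes the last expression zero. Since
$[\eta,e_i]v'=\eta e_iv'$ and $|e_iv'|\le C(1+\sigma_i)$, one obtains
\begin{equation}\label{eq:two}
|\theta_v(\eta v)|\le Cr^2|\eta|,\qquad
\sigma_i^2|\eta_i|=|B_v(\eta u,e_iv'+e_iu)|\le Cr^2(1+\sigma_i)|\eta|.
\end{equation}
In particular $|\eta_i|\le CA^{-2}|\eta|$ for $i<j$, with $C$
independent of $A$. For large $A$, the projection of $\fk_{v'}$ to the
span of the $e_k$ with $k\ge j$ is therefore injective. It is
bijective by a dimension count.

So for each $k\ge j$ there is $\eta=e_k+\sum_{i<j}\eta_ie_i$ in
$\fk_{v'}$, with $|\eta|\le2$. For $i<j$, the induction hypothesis and
the bound $|\theta_i|\le2\sigma_i$ give
$|\theta_i|\le C\sigma_i^2/(1+\sigma_i)$. By~\eqref{eq:two}, each term
on the right of
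$\theta_k=\theta_v(\eta v)-\sum_{i<j}\eta_i\theta_i$ is $O(r^2)$. This
proves~\eqref{eq:ind}.
\end{proof}

\section{QALE Metrics}\label{sec:qale}

\subsection{Comparison of the Metrics}

\begin{prop}\label{prop:comp}
Let $\beta\in M^H$ have scalar stabiliser in $G^H$ and satisfy
$\mu(\beta)=\zeta_H$. Suppose that, for some $d>0$,
\begin{equation}\label{eq:gap}
|s\cdot\beta|\ge d|s|\quad\text{for all $s\in\fg^\ga$ orthogonal to
$\fg^H$},
\end{equation}
and that $\epsilon=|\zeta|^2d^{-4}\le c$. Then $\beta$ is stable in
$M^\ga$, and $\mu(g\cdot\beta)=\zeta$ for some $g\in G^\ga$ with
$|g-1|\le C\epsilon^{1/2}$. At $\beta$ one has
$$|L_{\varphi^\ga}(a)-L_{\varphi^H}(a)|\le C\epsilon\,L_{\varphi^H}(a)
\qquad(a\in M^H).$$
\end{prop}
\begin{proof}
Let $\fq$ be the orthogonal complement of $\fp^H$ in $\fp^\ga$. For
$\beta'\in M^H$ within distance $cd$ of $K^H\cdot\beta$, define
$$\Psi(\beta')=\min_{s\in\fq}\cF(\beta',e^{s/2})-|\beta'|^2.$$
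This is a $K^H$-invariant function. Apply Lemma~\ref{lem:ift} with
$\fs=\fq$ and $r=d$, so that $|\lambda|^2\le\epsilon$. For $b\in M^H$
the two middle terms of~\eqref{eq:f} vanish, since they pair
off-diagonal blocks with diagonal ones. Hence $p$ and
$\partial_\lambda p$ vanish at $\lambda=0$. Cauchy's estimates give
\begin{equation}\label{eq:Psi}
|\partial^k\Psi|\le C_k\,\epsilon\,d^{2-k}\qquad(k\ge0).
\end{equation}

Put $\Phi_t=|\cdot|^2+t\Psi$. The next step is to find a path
$\beta_t=h_t\cdot\beta$, with $h_t\in G^H$ and $h_0=1$, on which
\begin{equation}\label{eq:crit}
d\Phi_t(\eta\cdot\beta_t)+2\tau(\zeta\eta)=0\qquad(\eta\in\fp^H).
\end{equation}
This holds at $t=0$. By~\eqref{eq:dm} it is preserved if
$\dot h_t=\xi_th_t$, where the traceless element $\xi_t\in\fp^H$ is
defined by
$$4\re L_{\Phi_t}(\xi_t\cdot\beta_t,\eta\cdot\beta_t)
=-d\Psi(\eta\cdot\beta_t)\qquad(\eta\in\fp^H).$$
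Taking $\eta=\xi_t$ gives $|\dot\beta_t|\le C\epsilon d$, so $\beta_t$
stays well inside the domain of $\Psi$.

Now rescale lengths by a small multiple of $d$. By~\eqref{eq:Psi},
Lemma~\ref{lem:form} applies to the group $K^H/\U(1)$, the metric
$\re L_{\Phi_t}$ and the form $a\mapsto d\Psi(ia)/(C\epsilon)$. It
gives $|\xi_t|\le C\epsilon$. The path therefore exists up to $t=1$,
and $|h_1-1|\le C\epsilon$.

Let $s=O(\epsilon^{1/2})$ be the minimum point defining
$\Psi(\beta_1)$. By~\eqref{eq:crit}, the function
$(s',\eta)\mapsto\cF(\beta_1,e^{s'/2}e^{\eta/2})$ on
$\fq\oplus\fp^H$ is critical at $(s,0)$. These variables are
coordinates on $K^\ga\backslash G^\ga$ near the identity coset. Hence
$g=e^{s/2}h_1$ solves $\mu(g\cdot\beta)=\zeta$. The stabiliser of
$\beta$ in $G^\ga$ is scalar by~\eqref{eq:gap}, so $\beta$ is stable.

The same argument at nearby points shows that $\varphi^\ga|_{M^H}$ is,
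near $\beta_1$, the function $\Phi_1'$ of Lemma~\ref{lem:red} for the
group $H$. By invariance, its Levi form at $\beta$ is
$$\min_{\xi\in\fg^H}L_{\Phi_1}\big(h_1\cdot(a+\xi\cdot\beta)\big)
=(1+O(\epsilon))\min_{\xi\in\fg^H}|a+\xi\cdot\beta|^2.$$
The last minimum is $L_{\varphi^H}(a)$.
\end{proof}

\begin{thm}\label{thm:C0}
At every stable point of $Y^H_\zeta$ with $d_H^2>C|\zeta|$,
$$|\psi_H^*\bg_\zeta-\bg^H_\zeta|_{\bg^H_\zeta}\le C|\zeta|^2d_H^{-4}.$$
\end{thm}
\begin{proof}
Represent the point by $\beta\in\cV^H\cap\mu^{-1}(\zeta_H)$, lying
over $x$. The commuting matrices $\beta_k$ are upper triangular in
some orthonormal basis of $R_H$. If $\pi$ projects onto an initial
segment of this basis, then in the Hilbert-Schmidt norm
$$\sum_k\|\pi\beta_k(1-\pi)\|^2=-\tr(\pi\zeta_H)\le C|\zeta|.$$
So $\beta$ is within $C|\zeta|^{1/2}$ of its diagonal part. On the
block $\gamma R_H$ the diagonal entries lie in $\gamma Hx$. Entries in
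different blocks are therefore at least $d_H(x)$ apart. Thus
\eqref{eq:gap} holds with $d=d_H(x)/2$, and
Proposition~\ref{prop:comp} applies.
\end{proof}

\subsection{Derivatives}

The derivatives are controlled by a Bernstein inequality for algebraic
functions (cf.~\cite{RY}). Let $f$ be holomorphic on the unit disc and
satisfy a non-trivial polynomial equation in $(t,f)$ of degree at most
$D$. Then
\begin{equation}\label{eq:bern}
|f^{(l)}(0)|\le C_{D,l}\sup_{-1/2\le t\le1/2}|f(t)|.
\end{equation}
Indeed, $f=\sum a_kt^k$ is constant or takes each value at most $D$
times. Cartwright's theorem \cite[Ch.~2]{Hay} then gives
$|f(t)|\le C_D\max_{k\le D}|a_k|\,(1-|t|)^{-2D}$. So the functions
with $\max_{k\le D}|a_k|=1$ form a normal family. No limit of them
vanishes on the interval, and \eqref{eq:bern} follows.

Let $\sigma^H(\beta)$ be the infimum of $|\xi\cdot\beta|$ over
traceless $\xi\in\fg^H$ of norm one. For trivial $H$ it is $+\infty$.

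\begin{prop}\label{prop:der}
In Proposition~\ref{prop:comp}, put $r=\min(d,\sigma^H(\beta))$. Then
at $\beta$, for derivatives along $M^H$,
$$|\partial^lL_{\varphi^H}|\le C_lr^{-l},\qquad
|\partial^l(L_{\varphi^\ga}-L_{\varphi^H})|\le C_l\,\epsilon\,r^{-l}.$$
Moreover $\sigma^\ga(g\cdot\beta)\ge r/2$.
\end{prop}
\begin{proof}
The diagonal and off-diagonal blocks of $\xi\cdot\beta$ are
orthogonal, so $\sigma^\ga(\beta)\ge r$. The last claim follows, as
$g$ is close to $1$.

Apply Lemma~\ref{lem:ift} to $H$ at $\beta$ and to $\ga$ at
$g\cdot\beta$, taking for $\fs$ all traceless Hermitian elements. In
both cases $\lambda=0$. It follows that both Levi forms have bounded
holomorphic extensions to the complexified ball of radius $cr$ about
$\beta$. This gives the first estimate.

By the same lemma, each real point of this ball is moved into
$\mu^{-1}(\zeta_H)$ by an element of $G^H$ close to $1$. The new point
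has scalar stabiliser and satisfies~\eqref{eq:gap} with $d/2$. So, by
Proposition~\ref{prop:comp}, the difference of the Levi forms is
$O(\epsilon)$ on the whole real ball.

The value of $L_{\varphi^\ga}(a)$ at $\alpha$ is
$\min_\xi|g'\cdot(a+\xi\cdot\alpha)|^2$, for any $g'$ with
$\mu(g'\cdot\alpha)=\zeta$. This is a semi-algebraic function of
$(\zeta,\alpha,a)$, and the same holds for $H$. The restrictions of
the difference to real line segments therefore satisfy polynomial
equations of uniformly bounded degree. Now apply~\eqref{eq:bern} on
each line through $\beta$, and polarise.
\end{proof}

\begin{thm}\label{thm:Cl}
Suppose that $\zeta$ is generic and $Y_\zeta$ is smooth, and let
$H\ne\ga$ be the stabiliser of a point of $Q$. Put
$\nu=1+d_{\{1\}}$. Then $Y^H_\zeta$ is smooth and, where $d_H$ is
large,
$$|\nabla^l(\psi_H^*\bg_\zeta-\bg^H_\zeta)|\le C_l\,d_H^{-4}\nu^{-l}.$$
The norm and connection are those of $\bg^H_\zeta$, and constants may
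depend on $\zeta$.
\end{thm}
\begin{proof}
Inducing subrepresentations shows that $\zeta_H$ is generic. Any point
of $Y^H_\zeta$ can be translated along $Q^H$ into $\{d_H>0\}$, so
$Y^H_\zeta$ is smooth by Proposition~\ref{prop:local}. Note that
$\nu\le1+d_H$, and that $\nu$ is at most the corresponding function
for $H$.

\emph{Claim.} For each $y\in Y_\zeta$ there is a holomorphic map
$\phi$ from the ball of radius $c\nu(y)$ in $\C^n$ to $\cV^\ga$ such
that $\phi(0)\in\mu^{-1}(\zeta)$ represents $y$, and
$$|d\phi|\le C,\qquad (\phi^*L_{\varphi^\ga})(0)\ge c,\qquad
\sigma^\ga(\phi(0))\ge c\nu(y).$$

Use induction on $|\ga|$. For the trivial group one can use
translations of $Q$, with any radius. In general, let $y$ lie over
$x$. Modulo translations along $Q^\ga$, the points $y$ with
$\operatorname{dist}(x,Q^\ga)$ bounded form a compact set. There the
claim follows by taking local holomorphic sections of the quotient
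map.

By compactness of the unit sphere of $(Q^\ga)^\perp$, there is always
a proper stabiliser $H'$ with
$d_{H'}(x)\ge c\operatorname{dist}(x,Q^\ga)$. When this is large,
write $y=\psi_{H'}(y')$ and take a map $\phi'$ for $y'$. Put
$\phi=g\cdot\phi'$, with $g$ the constant element given by
Proposition~\ref{prop:comp} for $\beta=\phi'(0)$.
Propositions~\ref{prop:comp} and~\ref{prop:der} give the required
properties. This proves the claim.

Apply the claim to $H$. The map $\phi$ gives coordinates near the
chosen point of $Y^H_\zeta$, and Cauchy's estimates give
$|\partial^{l+1}\phi(0)|\le C_l\nu^{-l}$. In
Proposition~\ref{prop:der} one has $r\ge c\nu$. So, at the origin of
these coordinates, $\bg^H_\zeta$ is bounded below and its $l$-th
derivatives are $O(\nu^{-l})$. The $l$-th derivatives of
$\psi_H^*\bg_\zeta-\bg^H_\zeta$ are $O(d_H^{-4}\nu^{-l})$. The theorem
follows.
\end{proof}

\section{The Expansion at Infinity}\label{sec:exp}

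On $Q^\circ$, the metric has the potential
$\varphi(x)=\varphi^\ga(\alpha(x))$. Put
$q_\gamma(x)=|x-\gamma x|^2$.

\begin{prop}\label{prop:exp}
Where $d_{\{1\}}^2>C|\zeta|$, there is a convergent expansion
$$\varphi=|x|^2+\sum_{k\ge2}\varphi_k,\qquad
\varphi_2=-\frac12\sum_{\gamma\in S}\frac{|\zeta_\gamma|^2}{q_\gamma},$$
which may be differentiated termwise. The term $\varphi_k$ has degree
$k$ in $\zeta$ and satisfies $\varphi_k(tx)=|t|^{2-2k}\varphi_k(x)$
for $t\in\C^*$. It is a polynomial in $x$, $\bar x$ and the
$1/q_\gamma$.

For $k=3,4$, it is a sum of terms
$f/(q_{\gamma_1}\cdots q_{\gamma_k})$ with $\gamma_i\in S$ and
$\gamma_1\cdots\gamma_k=1$. Here $f$ is a polynomial, which for $k=4$
may be divided by $q_{\gamma_1\gamma_2}$ if $\gamma_1\gamma_2\ne1$.
\end{prop}
\begin{proof}
Convergence follows from Lemma~\ref{lem:ift}. Homogeneity holds
because $\cF$ is multiplied by $|t|^2$ under
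$(x,\zeta)\mapsto(tx,|t|^2\zeta)$.

A traceless $s\in\fp^\ga$ is right multiplication by an element
$\sum_{\gamma\ne1}s_\gamma\gamma$, and
$$\cF(\alpha(x),e^{s/2})=|x|^2+\sum\zeta_\gamma\bar s_\gamma
+\frac12\sum q_\gamma|s_\gamma|^2+\sum_{k\ge3}F_k(s),$$
where $F_k(s)=\ip{(\ad s)^k\alpha(x)}{\alpha(x)}/k!$. This $F_k$ is a
sum of monomials $s_{\gamma_1}\cdots s_{\gamma_k}$ with
$\gamma_1\cdots\gamma_k=1$, with coefficients polynomial in
$x,\bar x$. Solving for the critical point order by order requires
division only by the $q_\gamma$.

The first-order solution is $s_\gamma=-\zeta_\gamma/q_\gamma$. With
this $s$ one gets the stated $\varphi_2$, together with
$\varphi_3=F_3(s)$ and
$\varphi_4=F_4(s)-\frac12\sum_{\gamma\ne1}t_\gamma t_{\gamma^{-1}}/q_\gamma$,
where $t$ is the gradient of $F_3$ at $s$.
\end{proof}

\begin{thm}\label{thm:sharp}
If $S\subset H$, then $\psi_H^*\bg_\zeta=\bg^H_\zeta$. Otherwise the
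difference has exact order $|x|^{-4}$ along every ray in $Q^\circ$. If
$\zeta\ne0$, the curvature of $\bg_\zeta$ has exact order $|x|^{-6}$
along every such ray.
\end{thm}
\begin{proof}
If $S\subset H$, then $\zeta=\zeta_H$. A solution of the moment map
equation for $H$ is then one for $\ga$, so the potentials agree.

In general, homogeneity gives $L_{\varphi_2}(x)=\varphi_2(x)$ on the
radial vector $x$. The difference of the metrics on the unit radial
vector is therefore
$$-\frac1{2|x|^2}\sum_{\gamma\notin H}
\frac{|\zeta_\gamma|^2}{q_\gamma(x)}+O(|x|^{-6}).$$
The curvature is $O(|x|^{-6})$ by the expansion. Its radial
holomorphic component is
$$-|x|^{-4}\partial_t^2\partial_{\bar t}^2\varphi_2(tx)|_{t=1}
+O(|x|^{-8})=-4|x|^{-4}\varphi_2(x)+O(|x|^{-8}),$$
and $\varphi_2<0$ when $\zeta\neq0$.
\end{proof}

This completes the proof of Theorem A.

\section{Ricci-flat Metrics}\label{sec:ricci}

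This section proves Theorem B. The implication (c)$\Rightarrow$(a) is
standard. In Sections~\ref{sec:one}--\ref{sec:quat}, $\bg_\zeta$ is
assumed to be Ricci-flat.

\subsection{The Monge-Amp\`ere Equation}\label{sec:one}

The function $\log\det(\partial_i\bar\partial_j\varphi)$ is
pluriharmonic on $Q^\circ$. On each punctured line $\C^*x$ it is
rotation invariant and tends to $0$ at infinity, so it vanishes. Thus
\begin{equation}\label{eq:MA}
\det(\partial_i\bar\partial_j\varphi)=1.
\end{equation}
Put $A_k=(\partial_i\bar\partial_j\varphi_k)$ and
$\Delta=\sum\partial_i\bar\partial_i$. The homogeneous terms of the
logarithm of~\eqref{eq:MA} give $\Delta\varphi_2=0$ and
\begin{align}
\Delta\varphi_4&=\tfrac12\tr A_2^2,\label{eq:4}\\
\Delta\varphi_6&=\tr A_2A_4+\tfrac12\tr A_3^2-\tfrac13\tr A_2^3.
\label{eq:6}
\end{align}

Two reductions will be used. By Theorem~\ref{thm:sharp}, $\ga$ may be
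replaced by the group generated by $S$. Also, \eqref{eq:MA} passes to
$(H,\zeta_H)$ when $H$ is the stabiliser of a point $x_0$. To see
this, apply Theorem~\ref{thm:C0} at $x+tx_0$ and let $t\to\infty$.

Rational functions of $x,\bar x$ will be complexified by replacing
$x^*$ with an independent row vector $y$.

\begin{lemma}\label{lem:rank}
For each $\gamma\in S$ one has $\dim N_\gamma=2$. If $\zeta$ is
generic, then also $\det\gamma=1$.
\end{lemma}
\begin{proof}
Collect proportional forms to write $\varphi_2=-\sum c_j/q_j$, with
$c_j>0$. The $q_j$ are pairwise coprime, since a semi-positive
Hermitian form is either irreducible or the squared modulus of a
linear form. Hence each $\Delta(1/q_j)$ has no poles. Being
homogeneous of negative degree, it vanishes. For $q=yAx$,
$$\Delta(1/q)=q^{-3}\,y\big(2A^2-(\tr A)A\big)x.$$
So $A$ is a multiple of a projection of rank two.

Let $\zeta$ be generic and let $H\subset\U(N_\gamma)$ be the pointwise
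stabiliser of $N_\gamma^\perp$. For a finite subgroup of $\U(2)$ and a
generic parameter, the moduli space is a resolution of $\C^2/H$
\cite[Thm.~3]{Ish}, so it is simply connected. Its metric is
Ricci-flat by the second reduction, so it has a non-zero parallel
holomorphic two-form. By~\eqref{eq:MA}, this pulls back to a constant
multiple of $dx_1\wedge dx_2$. Hence $H\subset\SU(2)$.
\end{proof}

This proves the first part of Theorem B. Under the hypotheses of the
second part, one may now assume that $\ga\subset\SU(n)$. Let $N_j$ be
the distinct planes $N_\gamma$, $\gamma\in S$; they are permuted by
$\ga$. Let $P_j$ be the orthogonal projections onto them, and put
$$q_j=yP_jx,\qquad G_{jk}=yP_jP_kx.$$
Then $\varphi_2=-\sum c_j/q_j$, with $c_j>0$.

For a choice of planes $N_1,\dots,N_k$, let $Z$ be the set of $(x,y)$
such that $P_1x,\dots,P_kx$ are independent and $q_1=\dots=q_k=0$. It
is a vector bundle over a Zariski open subset of $Q$, so it is
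irreducible. Suppose that the complement of this open set has
codimension at least two. Then
\begin{equation}\label{eq:span}
yAx=0\text{ on }Z\quad\Longrightarrow\quad
A\in\operatorname{span}(P_1,\dots,P_k).
\end{equation}
Indeed, $Ax=\sum a_j(x)P_jx$, where the $a_j$ are regular outside
codimension two and homogeneous of degree zero, hence constant.

\subsection{Pairs of Planes}

\begin{prop}\label{prop:pair}
For all $j,k$ one has $P_kP_jP_k\in\R P_k$.
\end{prop}
\begin{proof}
Take $j=1$ and $k=2$. Write $x=(z,x')\in N_1\oplus N_1^\perp$, and
accordingly $\Delta=\Delta_z+\Delta'$. Put $q=q_1=|z|^2$,
$E=\sum z_i\partial/\partial z_i$ and $v=\sum_{j\ne1}c_j/q_j$.

Work near a general point of $N_1^\perp$, where $v$ is analytic and
harmonic. The elements fixing this point lie in $\SU(N_1)$, so their
forms $q_\gamma$ are multiples of $q$. Hence $\varphi_4$ is an
analytic function divided by a power of $q$. Equation~\eqref{eq:4}
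becomes
$$\Delta(\varphi_4/c_1)=2q^{-3}E\bar Ev-q^{-2}\Delta_zv+c_1q^{-4}
+\text{analytic terms}.$$

Expand in the functions $q^jh$, where $h$ runs over a basis of the
harmonic polynomials in $z$ of each bidegree $(a,b)$. With $m=a+b$,
one has $\Delta_z(q^jh)=j(j+m+1)q^{j-1}h$. Fix $h$ with $m\ge2$. Let
$v_j(x')$ be the coefficient of $q^jh$ in $v$, and $u_j(x')$ that of
$q^{j-2}h$ in $\varphi_4/c_1$. For $j\le2$, the equation reads
\begin{equation}\label{eq:rec}
(j-2)(j+m-1)u_j+\Delta'u_{j-1}=\big(2ab+j(j+m-1)\big)v_j.
\end{equation}
The pole of $\varphi_4$ has finite order, and $v_j=0$ for $j<0$. So
there is $m_0\ge2$ such that $u_j=0$ for $j<0$ whenever $m\ge m_0$.
Since $v$ is harmonic,
$$v_1=-\frac{\Delta'v_0}{m+2},\qquad
v_2=\frac{\Delta'^2v_0}{2(m+2)(m+3)}.$$
For $m\ge m_0$, the cases $j=0,1$ of~\eqref{eq:rec} give
$$u_0=-\frac{ab}{m-1}v_0,\qquad
u_1=\frac1m\Big(\frac{2ab+m}{m+2}-\frac{ab}{m-1}\Big)\Delta'v_0.$$
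In the case $j=2$ the unknown $u_2$ drops out, leaving
$$\big(m(m-1)-6ab\big)\Delta'^2v_0=0.$$

Put $D=E+\bar E$, and note that $\Delta'^2v=\Delta_z^2v$. It follows
that the rational function
$$\big(D(D-1)-6E\bar E\big)\prod_{0\le i<m_0}(D-i)\ \Delta_z^2v$$
vanishes on the irreducible complex quadric $q_1=0$.

Consider the set $Z$ for the pair $N_1,N_2$. The vectors $P_1x$ and
$P_2x$ are dependent only if one of them vanishes or both lie in
$N_1\cap N_2$. This happens in codimension at least two,
so~\eqref{eq:span} applies. No third $P_j$ is a combination of $P_1$
and $P_2$. Indeed, compressing to $N_1^\perp$ and $N_2^\perp$ shows
that the coefficients would be non-negative, and then the rank would
exceed two. So only the term $c_2/q_2$ of $v$ is singular at a general
point of $Z$.

The coefficient of the highest pole in $q_2$ must vanish on $Z$. Up to
a non-zero constant, it is
$$\big((G_{12}+G_{21})^2-6G_{12}G_{21}\big)(G_{12}+G_{21})^{m_0}
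(yP_2P_1P_2x)^2.$$
By irreducibility and~\eqref{eq:span}, either $P_2P_1P_2$ or
$P_1P_2-\lambda P_2P_1$ is a combination of $P_1$ and $P_2$, for some
$\lambda\in\{-1,2\pm\sqrt3\}$. In the first case, comparing images
gives $P_2P_1P_2\in\R P_2$. In the second, compressing to $N_1^\perp$
and $N_2^\perp$ shows that the combination is zero. Taking traces then
gives $\tr P_1P_2=0$, so $P_1P_2=0$.
\end{proof}

Thus each projection $N_k\to N_j$ is a multiple of a unitary map. Let
$\gamma\in S$ have plane $N_j$, and put
$\kappa=2-\tr(\gamma|_{N_j})=\det((\gamma-1)|_{N_j})>0$.
Proposition~\ref{prop:pair} gives
\begin{equation}\label{eq:jordan}
\gamma P_k\gamma^{-1}+\gamma^{-1}P_k\gamma
=2P_k-\kappa(P_jP_k+P_kP_j)+2\kappa P_jP_kP_j.
\end{equation}

\subsection{Triples of Planes}

\begin{prop}\label{prop:triple}
For any three of the planes, the determinant of $T=P_1P_2P_3|_{N_1}$
is real and non-negative.
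\end{prop}
\begin{proof}
Suppose not.

\emph{Step 1: reduction to a complex reflection group.} By the two
reductions and the splitting in Proposition~\ref{prop:local}, one may
assume that $Q=N_1+N_2+N_3$ and that $S$ generates $\ga$. Let $\cJ$ be
the real span of all the $P_j$. By~\eqref{eq:jordan} it is closed
under $AB+BA$, and hence under $ABC+CBA$. Moreover $P_j\cJ P_j=\R P_j$.

In particular $T+T^*$ is scalar. Since $T$ is a multiple of a unitary
map, its eigenvalues are conjugate or equal. They are not conjugate,
so $T$ is a non-real scalar. One can therefore identify $N_1,N_2,N_3$
unitarily with $\C^2$ so that all the projections between them are
scalars. This gives
$$Q=V\otimes\C^2,\qquad P_j=p_j\otimes1,\qquad p_j=e_je_j^*
\qquad(j=1,2,3).$$
Here the $e_j$ are unit vectors spanning $V$, the dimension of $V$ is
$2$ or $3$, and
\begin{equation}\label{eq:bad}
\tr(p_1p_2p_3)\notin\R.
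\end{equation}

The products $p_1p_3$ and $p_1p_2p_3$ are $\R$-independent multiples
of $e_1e_3^*$, and similarly for the other pairs. So $\cJ$ contains
$a\otimes1$ for every Hermitian $a$. Now let $N_j$ be any of the
planes. Write an isometry $\C^2\to N_j\subset V\otimes\C^2$ in
components $T_k\in\End\C^2$. Since $P_j\cJ P_j=\R P_j$, all the
products $T_k^*T_l$ are scalar. So the $T_k$ are multiples of one
unitary map, and $P_j=p_j\otimes1$ with $p_j$ of rank one.

Each $\gamma\in S$ now normalises $\End V\otimes1$, so it has the form
$a\otimes b$. It is the identity on $\ker p_j\otimes\C^2$ for some
$j$, so $b$ is scalar. It is thus scalar on $N_j$, with determinant
one. Hence $\gamma=s_j\otimes1$, where $s_j=1-2p_j$.

\emph{Step 2: choice of the triple.} The triple can be chosen so that
\eqref{eq:bad} holds and $\Lambda=\operatorname{span}(p_1,p_2,p_3)$
contains no other $p_j$ and no orthogonal projection of rank two.

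If $\dim V=3$, this is automatic. The rank of $\sum a_jp_j$ is then
the number of non-zero coefficients, and no two of $e_1,e_2,e_3$ are
orthogonal.

If $\dim V=2$, the $p_j$ form a finite subset $\Sigma$ of the sphere
$\mathbb P(V)$. Condition~\eqref{eq:bad} says that the three points do
not lie on a great circle. The $s_j$ act as half-turns, generating a
finite rotation group which preserves $\Sigma$. Their axes are not
coplanar, so this group is polyhedral, or dihedral of order divisible
by four. In such a group every half-turn axis is perpendicular to
another. Hence $\Sigma$ is symmetric under the antipodal map.

It follows that $\Sigma$ does not lie on a circle. Project
stereographically from one of its points and apply the
Sylvester-Gallai theorem. This gives a circle containing exactly three
points of $\Sigma$. It is not a great circle, since those contain an
even number. These three points have the required properties.

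Implication~\eqref{eq:span} holds for this triple when
$A=a\otimes1$. If $\dim V=3$, the codimension condition is satisfied.
If $\dim V=2$, a general $x$ is an invertible $2\times2$ matrix, which
can be cancelled from $ax=\sum a_j(x)p_jx$.

For any two distinct reflections in $S$, the product $s_js_k$ has
determinant one on a plane of $V$ and fixes its complement. So
$q_{s_js_k}$ is a multiple of the form attached to the projection onto
that plane, and it does not vanish identically on $Z$. The operator
$(p_j-p_k)^2$ is also a non-zero multiple of that projection. So, for
distinct $j,k\le3$, the function
$$B_{jk}=G_{jk}+G_{kj}$$
does not vanish identically on $Z$. Nor does $G_{jk}$, because
$\Lambda$ is closed under adjoints.

Write $P_jx=e_j\otimes\lambda_j$ for $j\le3$. On $Z$, the row vector
$yP_j$ is a multiple of $e_j^*\otimes\det(\lambda_j,\cdot\,)$. The
$3\times3$ matrix $G=(G_{jk})$ has zero diagonal there, and so
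\begin{align*}
\det G&=G_{12}G_{23}G_{31}+G_{21}G_{32}G_{13}\\
&=G_{12}G_{23}G_{31}
\Big(1-\overline{\tr(p_1p_2p_3)}\big/\tr(p_1p_2p_3)\Big).
\end{align*}
Fix a general point $o\in Z$. At $o$, $\det G$ and the $B_{jk}$ are
non-zero. Every $q_\gamma$ which vanishes at $o$ is a linear form in
$q_1,q_2,q_3$.

\emph{Step 3: the leading poles.} Complete $q_1,q_2,q_3$ to
coordinates near $o$. Expand functions as Laurent series in these
three variables on a region $0<|q_1|\ll|q_2|\ll|q_3|\ll1$. The word
\emph{degree} will mean total degree in $q_1,q_2,q_3$. It is bounded
below for all the functions considered. Write
$\xi_j=\partial/\partial q_j$. The operator $\Delta$ lowers degrees by
at most two, and the part which lowers them by exactly two is
$$B(\xi)=\sum_{j<k}B_{jk}\xi_j\xi_k,$$
with coefficients restricted to $Z$.

Put $u_j=-c_j/q_j$, so that $\varphi_2-u_1-u_2-u_3$ is regular at $o$.
No product of three reflections of $V$ is the identity, so
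$\varphi_3=0$.

A relation of length four among $s_1,s_2,s_3$ uses each letter an even
number of times. Otherwise $s_k=s_is_js_i$ for distinct $i,j,k$. Then
$\tr(p_ip_jp_k)=-\tr(p_i\,p_js_ip_j)$ would be real, contrary
to~\eqref{eq:bad}. By Proposition~\ref{prop:exp} and Step~2,
$$\varphi_4=\sum_{j<k}a_{jk}u_j'u_k'+\sum_jb_jq_j^{-4}
+(\text{terms of degree}\ge-3),$$
for some functions $a_{jk}=a_{kj}$ and $b_j$ on $Z$. The terms of
degree $-6$ in~\eqref{eq:4} give $a_{jk}=G_{jk}G_{kj}/B_{jk}$.

Now work modulo the monomials in which some $q_j$ has a non-negative
exponent. These span a subspace which is preserved by $\Delta$. The
quotient is identified with polynomials in $\xi$, by letting them act
on $u_1u_2u_3$. Multiplication by $B(\xi)$ is injective. So the
lowest-degree part of $\Delta\varphi_6$ in this quotient is divisible
by $B(\xi)$.

The right side of~\eqref{eq:6} has degree at least $-9$. Its part of
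degree $-9$ in the quotient is $\xi_1\xi_2\xi_3\Theta$, where
$$\Theta=\sum_{\rm cyclic}a_{12}\xi_3(G_{13}\xi_1+G_{23}\xi_2)
(G_{31}\xi_1+G_{32}\xi_2)-\xi_1\xi_2\xi_3\det G.$$
One has the identity
\begin{equation}\label{eq:amp}
\Theta=B(\xi)\sum_{\rm cyclic}a_{12}a_{13}\xi_1
-\frac{(\det G)^2}{B_{12}B_{23}B_{13}}\,\xi_1\xi_2\xi_3.
\end{equation}
Indeed, the coefficients of $\xi_j^2\xi_k$ agree by the formula for
$a_{jk}$. For the remaining coefficient, put $t_1=G_{12}/B_{12}$, and
cyclically. With $t_j'=1-t_j$ and $\delta=t_1t_2t_3+t_1't_2't_3'$, the
assertion becomes
$$\sum_{\rm cyclic}t_1t_1'(t_2t_3+t_2't_3'-t_2t_2')-\delta=-\delta^2.$$
Both sides are quadratic in $t_1$, with leading coefficient
$-(t_2+t_3-1)^2$, and they agree at $t_1=0$ and $t_1=1$.

The quadric $B(\xi)$ has three non-zero terms, so it divides no
monomial. By~\eqref{eq:amp}, it does not divide
$\xi_1\xi_2\xi_3\Theta$. This contradicts~\eqref{eq:6}.
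\end{proof}

\subsection{The Quaternionic Structure}\label{sec:quat}

Choose unit vectors $\omega_j\in\Lambda^2N_j$. By
Proposition~\ref{prop:pair}, $\ip{\omega_j}{\omega_k}=0$ if and only
if $N_j\perp N_k$. It will be shown that every cyclic product
$$\ip{\omega_1}{\omega_2}\ip{\omega_2}{\omega_3}\cdots
\ip{\omega_k}{\omega_1}$$
is real and non-negative.

Take a shortest counterexample. Then $k\ge4$, by
Proposition~\ref{prop:triple}. Non-adjacent planes in the cycle are
orthogonal, since otherwise it would split into two shorter cycles.
Let $\gamma\in S$ have plane $N_2$. Then $\gamma$ fixes $N_k$
pointwise, and $P_3\gamma P_1=P_3(\gamma-1)P_2P_1$. Hence
$$\ip{\omega_k}{\gamma\omega_1}=\ip{\omega_k}{\omega_1},\qquad
\ip{\gamma\omega_1}{\omega_3}
=\kappa\ip{\omega_1}{\omega_2}\ip{\omega_2}{\omega_3}.$$
So $\gamma N_1,N_3,\dots,N_k$ is a shorter counterexample, which is
impossible.

The phases can therefore be chosen so that
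$\ip{\omega_j}{\omega_k}\ge0$ for all $j,k$. Define quaternionic
structures $J_j$ on $N_j$ by $\ip u{J_jv}=\ip{u\wedge v}{\omega_j}$.
The projections $N_k\to N_j$ intertwine them, so
$\ip{J_ju}{J_kv}=\ip vu$ for $u\in N_j$ and $v\in N_k$. It follows
that the $J_j$ extend to a single quaternionic structure on $N_S$.
This commutes with $S$, because each $\gamma\in S$ lies in some
$\SU(N_j)$. The implication (a)$\Rightarrow$(b) is proved.

\subsection{The Converse}

Assume (b). By Theorem~\ref{thm:sharp} and
Proposition~\ref{prop:local}, one may suppose that $S$ generates $\ga$
and that $Q=N_S$. Then $\alpha\mapsto\tilde\alpha=(J\otimes{*})\alpha$
is a quaternionic structure on $M^\ga$. In a standard basis $f_j$ of
$Q$, it is given by
$\tilde\alpha_j=\sum_k\varepsilon_{jk}\alpha_k^*$, where $\varepsilon$
is the standard symplectic matrix.

For $\alpha\in\cN^\ga\cap\mu^{-1}(\zeta)$, put
$$X_{jk}=[\tilde\alpha_j,\alpha_k],\qquad
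X=[\tilde\alpha\wedge\alpha]
=\sum_{j<k}f_j\wedge f_k\otimes(X_{jk}-X_{kj}).$$
The operators $\ad\alpha_j$ commute, so
$\tau([\alpha_a^*,\alpha_j][\alpha_b^*,\alpha_k])$ is symmetric in $j$
and $k$. This gives $\sum|X_{jk}|^2=|\mu(\alpha)|^2$ and
$\sum\ip{X_{jk}}{X_{kj}}=0$. Thus $|X|^2=\sum|\zeta_\gamma|^2$.

For $\gamma\in S$, choose the standard basis so that $f_1,f_2$ span
$N_\gamma$, and put $\omega_\gamma=f_1\wedge f_2$. For $k>2$ the
matrix $\alpha_k$ commutes with $\gamma$, so
$\tau(\gamma^{-1}[\alpha_k^*,\alpha_k])=0$. Hence
$$\ip X{\omega_\gamma\otimes\gamma}
=\tau\big(\gamma^{-1}([\alpha_1^*,\alpha_1]+[\alpha_2^*,\alpha_2])\big)
=\zeta_\gamma.$$
The vectors $\omega_\gamma\otimes\gamma$ are orthonormal, and equality
holds in Bessel's inequality. So
$X=\sum\zeta_\gamma\,\omega_\gamma\otimes\gamma$, independently of
$\alpha$.

Now let $\alpha=g\cdot\alpha(x)$ with $x\in Q^\circ$. Comparing matrix
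entries at $\alpha(x)$ shows that the solutions of
$[\alpha\wedge a]=0$ form the space
$g\cdot\alpha(Q)\oplus\fg^\ga\cdot\alpha$. So $\cN^\ga$ is smooth at
$\alpha$, and the tangent space of $Y_\zeta$ is isometric to
$$\cH=\Big\{a:[\alpha\wedge a]=0,\ \sum[\alpha_k^*,a_k]=0\Big\}.$$
For $a\in\cH$, both $a$ and $ia$ are tangent to
$\cN^\ga\cap\mu^{-1}(\zeta)$. Differentiating the constant $X$ along
them gives $[\tilde a\wedge\alpha]=0$. Also
$\sum[\alpha_j^*,\tilde a_j]
=-(\sum\varepsilon_{jk}[\alpha_j,a_k])^*=0$. So $\cH$ is a
quaternionic subspace.

The two-form $\ip a{\tilde b}=\sum\varepsilon_{jk}\tau(a_jb_k)$ is
$G^\ga$-invariant. On $\cN^\ga$ it vanishes when one argument is
tangent to an orbit. It therefore induces the constant form
$\varepsilon$ on $Q^\circ$. So all three K\"ahler forms are closed,
and the metric is hyper-K\"ahler by \cite[Lemma~6.8]{Hit}. This
completes the proof of Theorem~B.

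\subsection{Example}\label{sec:example}

The second part of Theorem B needs some hypothesis on $\ga$ or
$\zeta$. Let $\ga\subset\U(2)$ be generated by the scalar $i$. Write
the eigenvalues of $\zeta$ on the four characters, in cyclic order, as
$\theta_{j-1}-\theta_j$. Then
$$\varphi(x)=\min_{t_1+\dots+t_4=0}\ \frac14\sum_j
\big(|x|^2e^{t_j}+\theta_jt_j\big),$$
which is symmetric in the $\theta_j$. For $\theta=(1,-1,1,-1)$ one has
$S=\{-1\}$, and the metric is locally that of Eguchi and Hanson. The
choice $\theta=(1,1,-1,-1)$ gives the same Ricci-flat metric on
$Q^\circ$. In that case $S=\{i,-i\}$, which commutes with no
quaternionic structure.

\end{document}
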